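\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.4in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\PI}{\boldsymbol\Pi}
\newcommand{\SIGMA}{\boldsymbol\Sigma}
\newcommand{\DELTA}{\boldsymbol\Delta}
\newcommand{\Hyp}{\mathrm{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\res}{{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
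\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Long $\sigma$-Projective Games and Iterable Mice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguilera, M\"uller, and Schlicht derived the determinacy of $\sigma$-projective games of length $\omega\cdot\theta$ from the existence of certain mice with $\theta$ Woodin cardinals, and expected this hypothesis to be optimal. We prove that it is equivalent to the conclusion for every infinite countable ordinal $\theta$ (Corollary \ref{cor:sigma}). The equivalence already holds below each limit level of the $\sigma$-projective hierarchy, and it extends to simple clopen games of the corresponding ranks (Theorem \ref{thm:main}). The main step shows that, for infinite $\alpha$, $\DELTA^1_{\alpha+2}$-determinacy at length $\omega\cdot\theta$ yields $\omega_1$-iterable premice of class $S_\alpha$ above $\theta$ Woodin cardinals (Theorem \ref{thm:local}).
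\end{abstract}

\maketitle

\section{Introduction}

We work in $\ZFC$ and write $\R$ for $\omega^\omega$. Let $\theta\geq1$ be a countable ordinal and $A\subset\R^\theta$. The game of length $\omega\cdot\theta$ with payoff $A$ has $\theta$ \emph{rounds}. In round $i$, two players take turns to name the digits of a real $y_i$:
\[
\begin{array}{c|ccccc}
\I & y_i(0) & & y_i(2) & & \dots\\ \hline
\II & & y_i(1) & & y_i(3) & \dots
\end{array}
\]
Player I wins if $\langle y_i:i<\theta\rangle\in A$, and Player II wins otherwise. Our payoff sets come from the following hierarchy, which we consider in all countable products of the discrete space $\omega$.

\begin{definition}
$\SIGMA^1_0$ is the class of open sets, $\PI^1_\alpha$ consists of the complements of $\SIGMA^1_\alpha$ sets, and $\SIGMA^1_{\alpha+1}$ consists of the projections of $\PI^1_\alpha$ sets. For limit $\mu$, $\SIGMA^1_\mu$ consists of the countable unions of sets from lower levels. We put $\DELTA^1_\alpha=\SIGMA^1_\alpha\cap\PI^1_\alpha$. A set is \emph{$\sigma$-projective} if it is $\SIGMA^1_\alpha$ for some $\alpha<\omega_1$.
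\end{definition}

Aguilera, M\"uller, and Schlicht \cite{AMS} proved that $\sigma$-projective determinacy is equivalent to the determinacy of \emph{simple clopen} games of length $\omega^2$. They derived both from the existence of mice of class $S_\alpha$ for all $\alpha<\omega_1$. This hypothesis is optimal by work of Aguilera \cite{Ag}. Building on Neeman \cite{Ne04}, they also proved that $\sigma$-projective games of length $\omega\cdot\theta$ are determined if there are mice of each class $S_\alpha$ above $\theta$ Woodin cardinals \cite[Theorem 5.1]{AMS}. They considered it very likely that this hypothesis is optimal too, and left the problem open.

Two earlier results come close. First, Aguilera and M\"uller \cite[Theorem 1.4]{AM20} obtained, from $\sigma$-projective determinacy at length $\omega^2$, models of class $S_\alpha$ above $\omega$ Woodin cardinals. Their theorem does not provide an iteration strategy for these models, so it does not recover the hypothesis of \cite{AMS}. Second, ${<}\omega^2$-$\PI^1_1$ determinacy at length $\omega\cdot(1+\theta)$ is equivalent to the existence of an $\omega_1$-iterable $M_\theta^\sharp(x)$ for all $x$ coding $\theta$. For infinite $\theta$, one direction is due to Neeman \cite{Ne04}. The other is due to Trang and Woodin \cite{Tr13} for additively indecomposable $\theta$, and has been announced in general by Aguilera and Gappo \cite{AG}, following \cite{AM20}; see the introduction of \cite{GM}. Applied to the ordinals $\theta+n$, this equivalence settles the problem for projective payoffs and the classes $S_n$ with $n<\omega$. It does not address the classes $S_\alpha$ with $\alpha$ infinite. We do not use either result.\\

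\paragraph{\bf Summary of results} In Section \ref{sec:simple} we state the main theorem. For every infinite countable $\theta$ and every limit $\lambda\leq\omega_1$, determinacy at length $\omega\cdot\theta$ for payoffs of level below $\lambda$ is equivalent to the existence of iterable mice of each class $S_\alpha$, $\alpha<\lambda$, above $\theta$ Woodin cardinals. The case $\lambda=\omega_1$ solves the problem of \cite{AMS}, and the case $\lambda=\omega$ is the projective case just mentioned.

In Section \ref{sec:quant} we show that the sets defined by games of length $\omega\cdot\theta$ are Suslin and co-Suslin in models of $\AD^+$. This rests on Martin's theorem on long game quantifiers \cite{Ma83} and on a game of Martin and Steel \cite{MaSt83}. We prove the versions we need.

In Section \ref{sec:disputes} we introduce \emph{disputes}. These are games between the owners of two premice, in which the owner of an iterable one wins. They are symmetric relatives of the weak iteration games of \cite{MaSt94} and of Steel's $\Pi_n$-iterability \cite{St95}. Each move produces a Woodin cardinal. If the desired mouse does not exist, a dispute therefore consists of $\theta$ moves followed by a finite phase governed by an ordinal clock.

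In Section \ref{sec:mice} we combine these tools with Woodin's method of running an $L[E]$-construction in a coarse iterable model (see \cite{St16}). All Woodin cardinals are obtained at once, and iterability is inherited from the coarse model. There is no induction on $\theta$ and no analysis of $\mathrm{HOD}$. Section \ref{sec:further} treats the full class of $\sigma$-projective sets and says what remains open at individual levels.

\section{Simple games of length $\omega\cdot(\theta+\omega)$}\label{sec:simple}

Throughout the paper, $\theta$ is an infinite countable ordinal. We recall two notions from \cite[Definitions 4.1 and 5.2]{AMS}.

\begin{definition}\label{def:simple}
The \emph{simple clopen games} of length $\omega\cdot(\theta+\omega)$ and their \emph{ranks} are generated by two rules.
\begin{enumerate}
\item A game with clopen payoff that is decided after $\theta+n$ rounds is simple clopen, of rank $n$.
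\item Let $n<\omega$ and let $G_i$, $i<\omega$, be simple clopen. Consider the game in which $\theta+n$ rounds are played, one specified player then chooses $i$, and the play, with $i$ deleted, continues as a play of $G_i$. This game is simple clopen, of rank $\sup_i(\gr(G_i)+\omega)+n$.
\end{enumerate}
Allowing $\sigma$-projective payoffs in (1) gives the \emph{simple $\sigma$-projective games}.
\end{definition}

Premice are Mitchell--Steel premice over a real, as in \cite{MS94,St10}. We write $o(M)$ for the height of $M$, $M|\gamma$ for its initial segment of height $\gamma$, and $M\|\gamma$ for that segment without its top extender. As in \cite{AMS}, \emph{$\omega_1$-iterability} refers to countable stacks of countable normal trees.

\begin{definition}
Let $M$ be a premouse and $\eta<o(M)$.
\begin{enumerate}
\item $M$ is \emph{of class $S_0$ above $\eta$} if it is active (or a proper class).
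\item $M$ is \emph{of class $S_{\beta+1}$ above $\eta$} if some $N\trianglelefteq M$ has a Woodin cardinal $\delta>\eta$ and is of class $S_\beta$ above $\delta$.
\item For limit $\mu$, $M$ is \emph{of class $S_\mu$ above $\eta$} if $\mu<\omega_1^M$ and $M$ is of class $S_\beta$ above $\eta$ for all $\beta<\mu$.
\end{enumerate}
Let $\Hyp(\theta,\alpha)$ assert that for every real $y$ there are $x\geq_T y$, an $\omega_1$-iterable $x$-premouse $M$, and $\eta<o(M)$ such that $M$ has $\theta$ Woodin cardinals below $\eta$ and is of class $S_\alpha$ above $\eta$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\omega\leq\theta<\omega_1$ and let $\lambda\leq\omega_1$ be a limit ordinal. The following are equivalent:
\begin{enumerate}
\item For all $\alpha<\lambda$, the $\SIGMA^1_\alpha$ games of length $\omega\cdot\theta$ are determined.
\item The simple clopen games of length $\omega\cdot(\theta+\omega)$ and rank below $\lambda$ are determined.
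\item $\Hyp(\theta,\alpha)$ holds for all $\alpha<\lambda$.
\end{enumerate}
\end{theorem}

The implication $(3)\Rightarrow(2)$ is due to Aguilera, M\"uller, and Schlicht. For $\lambda=\omega_1$ it is part of \cite[Theorem 5.3]{AMS}. The claim in the proof of that theorem gives it level by level: for successor $\alpha$, $\Hyp(\theta,\alpha)$ implies that the simple clopen games of rank $\alpha$ are determined. Any other rank is turned into its successor by inserting an idle round.

The new implication is $(1)\Rightarrow(3)$. It follows from the next theorem, whose proof occupies Sections \ref{sec:quant}--\ref{sec:mice}. Note that $1+\alpha+2=\alpha+2$ when $\alpha$ is infinite.

\begin{theorem}\label{thm:local}
Let $\omega\leq\theta<\omega_1$ and $\alpha<\omega_1$. Suppose that all $\DELTA^1_{1+\alpha+2}$ games of length $\omega\cdot\theta$ are determined, and let $x$ be a real that computes wellorders of types $\theta$ and $\alpha$. Then there are a countable, active, $\omega_1$-iterable $x$-premouse $M$ and $\eta<o(M)$ such that $M$ has $\theta$ Woodin cardinals below $\eta$ and is of class $S_\alpha$ above $\eta$.
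\end{theorem}

We first dispose of $(2)\Rightarrow(1)$, by keeping track of ranks in the decoding games of \cite[Section 3]{AMS}.

\begin{proposition}\label{prop:decode}
Let $m<\omega$ and let $A\subset\R^{\theta+m}$ be $\SIGMA^1_\alpha$ or $\PI^1_\alpha$. There is a simple clopen game $G_A$ of rank below $\alpha+\omega$ that begins with $\theta+m$ ordinary rounds and has the following property. If these rounds produce $p$, then Player I has a winning strategy in the remainder when $p\in A$, and Player II has one when $p\notin A$.
\end{proposition}

\begin{proof}
We use induction on $\alpha$ and treat $\SIGMA^1_\alpha$ sets; for $\PI^1_\alpha$ sets, exchange the players. If $A$ is the union of basic open sets $O_k$, let Player I name $k$ in the next round and win if $p\in O_k$. If $A$ is the projection of $B$, let $B'$ consist of the pairs $(p,w)$ such that $(p,\langle w(2k):k<\omega\rangle)\in B$, and put $G_A=G_{B'}$. If $\alpha$ is a limit and $A$ is the union of sets $A_i$ of lower level, apply Definition \ref{def:simple}(2) to the games $G_{A_i}$, with $n=m$ and Player I choosing. Since $\gr(G_{A_i})+\omega\leq\alpha$ for all $i$, the rank is at most $\alpha+m$.
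\end{proof}

For $m=0$, a winning strategy in $G_A$ restricts to a winning strategy in the game with payoff $A$. This proves $(2)\Rightarrow(1)$.

\section{The long game quantifier}\label{sec:quant}

In this section, $\Gamma=\DELTA^1_\beta$ for a successor ordinal $\beta\geq2$, and we assume that all $\Gamma$ games of length $\omega\cdot\theta$ are determined. The class $\Gamma$ is a $\sigma$-algebra and is closed under Borel preimages.

A \emph{norm} on a space is a function $v$ from the whole space into $\Ord$. It \emph{belongs to} a pointclass if the relation $v(p)\leq v(q)$ does. A \emph{semiscale} on $A$ is a countable family of norms with this property: if $p_i\in A$, $p_i\to p$, and each norm of the family is eventually constant along $\langle p_i\rangle$, then $p\in A$. A semiscale $\langle v_n\rangle$ on $A\subset\R$ gives a tree projecting to $A$, whose nodes are the pairs $(p\res n,\langle v_0(p),\dots,v_{n-1}(p)\rangle)$ for $p\in A$.

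One of $\SIGMA^1_\beta$ and $\PI^1_\beta$ has the scale property. This follows from the periodicity theorems \cite[Section 6C]{Mo09}, restarted at each limit $\mu$ from the scale property of $\SIGMA^1_\mu$. Consequently every set in $\Gamma$ has a semiscale whose norms belong to $\Gamma$.

For $1\leq\rho\leq\theta$, let $\Game^\rho\Gamma$ consist of the sets
\[
\{z:\text{Player I wins the game of length $\omega\cdot\rho$ with payoff $B_z$}\},\qquad B\in\Gamma,
\]
and put $\Lambda=\Game^\theta\Gamma$. By inserting moves that are ignored, we may prescribe the order of play as we like, and we may let a single player play a real in a round.

\begin{lemma}\label{lem:closure}
Each $\Game^\rho\Gamma$ is a $\sigma$-algebra that contains $\Gamma$ and is closed under Borel preimages. Moreover, $\Lambda$ is closed under projections, and every set of reals in $\Lambda$ is determined.
\end{lemma}

\begin{proof}
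For complements, use determinacy and exchange the players. For countable unions, let Player I choose the index with his first move. Containment of $\Gamma$ and closure under preimages are clear. Since $1+\theta=\theta$, we may prefix one round to a game of length $\omega\cdot\theta$. This round can be used to play a witness for a projection, or to play a game of length $\omega$ with payoff in $\Lambda$.
\end{proof}

The next result is a form of Martin's theorem \cite{Ma83}.

\begin{proposition}\label{prop:semiscale}
Every set in $\Lambda$ has a semiscale whose norms belong to $\Lambda$.
\end{proposition}

\begin{proof}
Put $\ell=\omega\cdot\theta$. Let $B\subset X\times\omega^\ell$ be in $\Gamma$, and let $A$ be the set of $z\in X$ such that Player I wins $B_z$. For $\gamma\leq\ell$ put $X_\gamma=X\times\omega^\gamma$. Let $\Gamma_\ell=\Gamma$, and for $\gamma<\ell$ let $\Gamma_\gamma=\Game^\rho\Gamma$, where $\gamma+\omega\cdot\rho=\ell$. A \emph{norm at $\gamma$} is a norm on $X_\gamma$ that belongs to $\Gamma_\gamma$.

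Let $\gamma\leq\gamma'\leq\ell$, let $v$ be a norm at $\gamma'$, and let $p,q\in X_\gamma$. Two players $F$ and $S$ extend a left board $p$ and a right board $q$ to $p',q'\in X_{\gamma'}$. At an even place, $S$ moves on the right and then $F$ on the left. At an odd place, $S$ moves on the left and then $F$ on the right. Player $F$ wins if $v(p')\leq v(q')$. Write $p\preceq q$ if $F$ has a winning strategy. Appending the game that defines $v(p')\leq v(q')$ shows that this game is determined and that $\preceq$ is in $\Gamma_\gamma$.

Copying moves and composing strategies show that $\preceq$ is reflexive and transitive. Suppose that $p_i\not\preceq p_{i+1}$ for all $i<\omega$. A winning strategy for $S$ from $(p_i,p_{i+1})$ supplies the odd moves on board $i$ and the even moves on board $i+1$, each from moves at earlier places. Making arbitrary even moves on board $0$, we complete all boards and obtain $v(p_0')>v(p_1')>\cdots$, which is absurd. Hence $\preceq$ is total and wellfounded. Its rank function $v^\gamma$ is a norm at $\gamma$. If $\gamma\leq\xi\leq\gamma'$, then $(v^\xi)^\gamma=v^\gamma$, as one sees by splitting the game at $\xi$.

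Choose countable sets $\cN_\gamma$ of norms at $\gamma$, for $\gamma\leq\ell$, such that:
\begin{itemize}
\item $\cN_\ell$ contains a semiscale on $B$ and the norm $\chi$ that is $0$ on $B$ and $1$ elsewhere;
\item each $\cN_\gamma$ is closed under finite lexicographic products;
\item if $v\in\cN_{\gamma'}$ and $\gamma\leq\gamma'$, then $v^\gamma\in\cN_\gamma$;
\item if $v\in\cN_{\gamma+1}$, then $\cN_\gamma$ contains the norms $p\mapsto v(p^\frown k)$ for $k<\omega$, and the norm $k_v$ that sends $p$ to the least $k$ minimizing $v(p^\frown k)$.
\end{itemize}
This is possible by Lemma \ref{lem:closure}. A sequence $\vec p$ in $X_\gamma$ \emph{settles on} $p$ if it converges to $p$ and each $v\in\cN_\gamma$ is eventually constant along it. We then write $v(\vec p)$ for the eventual value.

\begin{claim*}
Let $\gamma\leq\gamma'$ and $v\in\cN_{\gamma'}$. Suppose that $\vec p$ settles on $p\in X_\gamma$ and $v^\gamma(\vec p)\leq v^\gamma(q)$. Then $F$ has a strategy from $(p,q)$ such that, for each outcome $(p',q')$ in $X_{\gamma'}$, some sequence $\vec p\,'$ settles on $p'$ and satisfies $v(\vec p\,')\leq v(q')$.
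\end{claim*}

We prove the claim by induction on $\gamma'$. The case $\gamma=\gamma'$ is trivial.

Let $\gamma'=\xi+1>\gamma$. Applying the induction hypothesis to $v^\xi$, we may assume $\gamma=\xi$. Write $\vec p=\langle p_i\rangle$. For each $k$, the sequence $\langle p_i{}^\frown k\rangle$ settles on $p^\frown k$. Suppose $\xi$ is even and $S$ plays $j$ on the right. Then $F$ plays $k=k_v(\vec p)$. For large $i$ we have $v^\xi(p_i)\leq v^\xi(q)$ and $k_v(p_i)=k$, so $v(p_i{}^\frown k)\leq v(q^\frown j)$. Suppose instead that $\xi$ is odd and $S$ plays $k$ on the left. Choose $i$ so large that $v^\xi(p_i)\leq v^\xi(q)$ and $v(p_i{}^\frown k)$ has its eventual value. Then $F$ answers as she would from $(p_i,q)$.

Let $\gamma'>\gamma$ be a limit. Fix $\gamma=\gamma_0<\gamma_1<\cdots$ cofinal in $\gamma'$, an enumeration of the coordinates of $X_{\gamma'}$, and an enumeration $v=v_0,v_1,\dots$ of $\cN_{\gamma'}$. Let $w_n$ be the lexicographic product of $v_0,\dots,v_n$. Player $F$ keeps boards $q_0,q_1,\dots$, where $q_0$ is the right board and $q_n$ is opened at place $\gamma_n$. At that place she also has a sequence $\vec p_n$ that settles on the current left board, with
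\[
w_n^{\gamma_n}(\vec p_n)\leq w_n^{\gamma_n}(q_n\res\gamma_n).
\]
For $n=0$ this is the hypothesis. On $[\gamma_n,\gamma_{n+1})$ she links the left board to $q_n$ by the strategy that the induction hypothesis provides for $w_n^{\gamma_{n+1}}$. This yields $\vec p_{n+1}$ with $w_n^{\gamma_{n+1}}(\vec p_{n+1})\leq w_n^{\gamma_{n+1}}(q_n\res\gamma_{n+1})$.

She then opens $q_{n+1}$ at a late term of $\vec p_{n+1}$. At this term, $w_n^{\gamma_{n+1}}$ and $w_{n+1}^{\gamma_{n+1}}$ should have their eventual values, and the term should agree with the left board on those of the first $n$ coordinates that are already defined. From then on she links $q_{n+1}$, as a left board, to $q_n$ by a winning strategy in the game for $w_n$.

At each place only finitely many boards are open. Even moves pass from $q_0$ through $q_1,q_2,\dots$ to the left board, and odd moves pass the other way. The completed boards $q_n'$ converge to $p'$ and satisfy $w_n(q_{n+1}')\leq w_n(q_n')$ for all $n$. So each $w_m$ is eventually nonincreasing along them, hence eventually constant. Thus $\langle q_n'\rangle$ settles on $p'$, and the eventual value of $v$ is at most $v(q_0')$. This proves the claim.

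Now suppose that $z_i\in A$ and $\langle z_i\rangle$ settles on $z$. Apply the claim to $\chi$, with $p=z$ and $q=z_i$ for a large $i$. Player I plays $B_z$ on the left board by following $F$. He takes the odd moves of $S$ from his opponent, and the even moves of $S$ from a winning strategy for $B_{z_i}$. Then $\chi(q')=0$, so a sequence in $B$ settles on $p'$, and $p'\in B$. Hence $z\in A$, and $\cN_0$ is a semiscale on $A$.
\end{proof}

The following lemma adapts the game of Martin and Steel \cite{MaSt83}.

\begin{lemma}\label{lem:sigma1}
Let $B\subset\R$ be in $\Lambda$ and let $\varphi$ be a formula. Then
\[
E=\{z\in\R: L_\gamma(B,\R)\models\varphi[B,\R,z]\text{ for some limit }\gamma\}
\]
belongs to $\Lambda$.
\end{lemma}

\begin{proof}
Given $z$, consider the following game. The players take turns playing reals $z_0,z_1,\dots$, with $z_0=z$. Along the way, Player I reveals the diagram of a structure $\mathfrak M=(\omega,e)$ bit by bit, and after each $z_n$ he asserts either $z_n\in B$ or $z_n\notin B$. Player II may contest an assertion when it is made. In that case the players switch to a $\Gamma$ game of length $\omega\cdot\theta$ in which Player I has a winning strategy exactly if the assertion is true.

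If nothing is contested, the play stops after $\omega$ rounds. Put $\sigma=\{z_n:n<\omega\}$ and let $B'$ consist of the reals asserted to be in $B$. Player I then wins if $\mathfrak M$ is isomorphic to some $L_\gamma(B',\sigma)$, with $\gamma$ a limit, that satisfies $\varphi[B',\sigma,z]$. This condition is $\DELTA^1_2$. Since $n+\theta=\theta$ for $n<\omega$, we have described a $\Gamma$ game of length $\omega\cdot\theta$. It remains to see that Player I wins it exactly if $z\in E$.

Suppose $\gamma$ witnesses $z\in E$. Player I makes true assertions. By bookkeeping, he enumerates a countable elementary submodel of $L_\gamma(B,\R)$ that contains $B$, $\R$, and all reals played. He plays all of its reals and reveals its diagram. He wins by condensation.

Conversely, a winning strategy for Player I makes only true assertions. Let $H$ be the transitive collapse of a countable elementary submodel of a large rank initial segment of $V$ that contains the strategy, $B$, and $z$. Let Player II list $\R\cap H$ by an $H$-generic enumeration $g$, contesting nothing. The run belongs to $H[g]$, and it has $\sigma=\R\cap H$ and $B'=B\cap H$. The transitive collapse $L_\gamma(B',\sigma)$ of $\mathfrak M$ belongs to $H[g]$, so $\gamma\in H$. Thus $H$ believes that $z\in E$, and $z\in E$ by elementarity.
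\end{proof}

We use the following criterion, due to Kechris, Kleinberg, Moschovakis, and Woodin and to Woodin (see \cite[Section 8]{St09}). If $M\subset M'$ are inner models of $\AD+\mathsf{DC}$ with the same reals, and every set of reals in $M$ is Suslin in $M'$, then $M\models\AD^+$.

\begin{proposition}\label{prop:adplus}
If $B\subset\R$ is in $\Lambda$, then $L(B,\R)\models\AD^+$. Every set of reals in $\Lambda$ is Suslin and co-Suslin in a model of this form.
\end{proposition}

\begin{proof}
Suppose $L(B,\R)$ contains an undetermined set. Fix a real $z$ such that some undetermined set is definable over a level of $L(B,\R)$ from $B$, $z$, and ordinals. The first such set, in the canonical order of definitions, is a section of a set as in Lemma \ref{lem:sigma1}. So it lies in $\Lambda$ and is determined, a contradiction. Hence $L(B,\R)\models\AD$ for all $B\in\Lambda$.

Let $U$ be the set of pairs of reals $(z,y)$ such that $y$ is not ordinal definable from $B$ and $z$ in $L(B,\R)$. By Lemma \ref{lem:sigma1} and reflection, $U\in\Lambda$. By $\AD$, all sections of $U$ are nonempty. Yet $U$ has no uniformizing function $f$ in $L(B,\R)$, because $f$ would be ordinal definable there from $B$ and some real $z$, and so would $f(z)$.

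By Proposition \ref{prop:semiscale}, there is $C\in\Lambda$ that codes $B$ and a semiscale on $U$. Leftmost branches through the tree of the semiscale uniformize $U$, so $C\notin L(B,\R)$. Let $C'\in\Lambda$ code $C$ and a semiscale on $C$. By Wadge's lemma in $L(C',\R)$, every set of reals in $L(B,\R)$ is a continuous preimage of $C$. All these sets are therefore Suslin in $L(C',\R)$, and the criterion applies.

For the last statement, let $B$ code semiscales on the given set and its complement, together with the set itself.
\end{proof}

\section{Disputes}\label{sec:disputes}

Fix $\theta$, $\alpha$, and $x$ as in Theorem \ref{thm:local}. From now on, premice are countable $x$-premice.

\subsection{Large and small premice}

\begin{definition}
A premouse $M$ \emph{reaches $\beta$ above $\eta$} if some active $N\trianglelefteq M$ with $o(N)>\eta$ is of class $S_\beta$ above $\eta$. It is \emph{large} if it is active and, for some $\eta<o(M)$, has $\theta$ Woodin cardinals below $\eta$ and is of class $S_\alpha$ above $\eta$. It is \emph{small} if it has no large initial segment. It is \emph{certified} if it has an $\omega_1$-iteration strategy in some model $L(B,\R)$ of $\AD$.
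\end{definition}

Our goal is to find a large $\omega_1$-iterable premouse. Initial segments of a certified premouse are certified, and so are its iterates by the certifying strategy. In a model of $\AD$, $\omega_1$ is measurable, so iteration trees of length $\omega_1$ have cofinal wellfounded branches. In particular, the condensation theorem \cite[Theorem 5.1]{St10} applies to certified premice. We use its standard consequence that $K|\delta\prec_{\Sigma_1}K$ whenever $K\models\ZFC$ is certified and $\delta$ is an uncountable cardinal of $K$.

Let $P$ be a passive premouse of height $\delta$ and let $A\subset\delta$. We say that $\kappa<\delta$ \emph{reflects} $A$ in $P$ if, for every $\beta<\delta$, $P$ has a $\beta$-strong extender $E$ with critical point $\kappa$ such that $i_E(A\cap\kappa)\cap\beta=A\cap\beta$. If no $\kappa$ reflects $A$, we call $A$ a \emph{counterexample over} $P$. Thus $\delta<o(M)$ is Woodin in $M$ exactly if $M$ contains no counterexample over $M\|\delta$. If $M$ contains one, $a(M,\delta)$ denotes the first in its order of construction.

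We need the branch uniqueness theorem of Martin and Steel \cite{MaSt94}, in the form of \cite[Theorem 6.10]{St10}.

\begin{theorem}\label{thm:zipper}
Let $b\neq c$ be cofinal branches of a normal tree $\cT$ of limit length, and let $A\subset\delta(\cT)$. If $\delta(\cT)$ and $A$ lie in the wellfounded parts of both $M_b^\cT$ and $M_c^\cT$, then $A$ is not a counterexample over the common part model $M(\cT)$.
\end{theorem}

\begin{lemma}\label{lem:reach}
Let $K$ be a premouse that satisfies $\ZFC$ and has unboundedly many measurable cardinals. Let $\eta<o(K)$ and $\beta\leq\alpha$.
\begin{enumerate}
\item If $\beta$ is $0$ or a limit and $K$ reaches all $\beta'<\beta$ above $\eta$, then $K$ reaches $\beta$ above $\eta$.
\item If $K$ has unboundedly many Woodin cardinals, then $K$ is not small.
\item Suppose $K$ is certified and $\delta>\eta$ is Woodin in $K$. If $K$ reaches $\beta$ above $\eta$, then so does $K|\delta$.
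\end{enumerate}
Moreover:
\begin{enumerate}[resume]
\item If $M$ is active, its top extender has critical point $\kappa$, and some $\delta\geq\kappa$ is Woodin in $M$, then $M\|\kappa$ is not small.
\end{enumerate}
\end{lemma}

\begin{proof}
By the choice of $x$, the ordinals $\theta$ and $\alpha$ are countable in $K$ and in every active premouse. So $K$ can carry out the recursion that defines the classes $S_\beta$ for its proper initial segments, and reaching $\beta$ above $\eta$ is a $\Sigma_1$ property over $K$. This gives (3). Also, $K$ has unboundedly many active initial segments. Otherwise it would be constructible from a set, which its measurable cardinals forbid.

For (1), use replacement to find an active $N\lhd K$ of height above $\eta$ that extends a witness for each $\beta'<\beta$. By induction, $N$ is of class $S_{\beta'}$ above $\eta$ for all $\beta'\leq\beta$. At successor steps we use that the successor classes pass to longer premice.

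For (2), an induction on $\beta\leq\alpha$ shows that $K$ reaches $\beta$ above every $\eta$. At successor steps, apply the induction hypothesis above a Woodin cardinal $\delta>\eta$; at the other steps, use (1). Now take $\eta$ above the first $\theta$ Woodin cardinals of $K$.

For (4), let $i$ be the ultrapower map of the top extender. The ultrapower agrees with $M$ below $o(M)$, and $o(M)<i(\kappa)$ is a cardinal in it. So $\delta$ is Woodin in the ultrapower and $\kappa\leq\delta<i(\kappa)$. By \L o\'s's theorem, $\kappa$ is a limit of Woodin cardinals in $M$. Apply (2) to $M\|\kappa$.
\end{proof}

\subsection{Coiterations}

Let $P$ be a small passive premouse of height $\eta$. A \emph{$Q$-structure over $P$} is a sound premouse $Q\trianglerighteq P$ such that
\begin{itemize}
\item $\rho_\omega(Q)\leq\eta$;
\item either $Q=P$ or $\eta$ is Woodin in $Q$;
\item some counterexample over $P$ is definable over $Q$ from parameters.
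\end{itemize}
We write $a(Q)$ for the first such counterexample. No $Q$-structure over $P$ is a proper initial segment of another.

Fix distinct $Q$-structures $Q^\I$ and $Q^\II$ over $P$. A \emph{coiteration} is a pair of padded normal trees $\cT^\I,\cT^\II$ on them, with models $M^\I_\xi,M^\II_\xi$, formed by iterating away least disagreements. The branches at limit stages are arbitrary. Let $\nu_\xi$ be the index of the least disagreement at stage $\xi$, and put $C_\xi=M^\I_\xi\|\nu_\xi=M^\II_\xi\|\nu_\xi$. Note that $\eta$ is Woodin in $C_0$. For limit $\gamma$, put
\[
\delta(\gamma)=\sup_{\xi<\gamma}\nu_\xi,\qquad C(\gamma)=\bigcup_{\xi<\gamma}C_\xi .
\]

We use $X$ for either side and $Y$ for the other. Suppose that $\gamma$ is a limit and that a wellfounded model $M^X_\gamma$ has been chosen. Let $c$ be a cofinal branch of $\cT^Y\res\gamma$ with finitely many drops. We say that $c$ \emph{matches} if $a(M^X_\gamma,\delta(\gamma))$ exists, and both this set and $\delta(\gamma)$ lie in the wellfounded part of the model along $c$.

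\begin{lemma}\label{lem:coit}
Consider a coiteration with wellfounded models.
\begin{enumerate}
\item If $\delta$ is Woodin in $C_\xi$, then it is Woodin in $C_{\xi'}$ for all $\xi'\geq\xi$. If also $C_\xi\|\delta$ is small, then all extenders used at stages $\xi'\geq\xi$ have critical point above $\delta$.
\item At no stage is one model an initial segment of the other.
\item At a limit stage $\gamma$ as above, at most one branch matches. If side $Y$ continues with a wellfounded branch that does not match, then $\delta(\gamma)$ is Woodin in $C_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\xi'>\xi$, we have $C_\xi\lhd C_{\xi'}$, and $\nu_\xi$ is a cardinal in $C_{\xi'}$. So the two models have the same subsets of $\delta$. If an extender used at stage $\xi'$ had critical point $\kappa\leq\delta$, then $C_\xi\|\kappa$ would not be small, by Lemma \ref{lem:reach}(4).

(2) This is the usual argument for sound projecting premice; see \cite[Section 3.2]{St10}. By (1), all critical points exceed $\eta$. Hence every branch that uses an extender drops in model or degree, and its model is unsound. If $M^X_\xi$ were a proper initial segment of $M^Y_\xi$, it would be sound, so it would equal $Q^X$, and $\xi>0$. Then $\nu_0$ would be a cardinal of $M^Y_\xi$ in the interval $(\eta,o(Q^X)]$, although $\rho_\omega(Q^X)\leq\eta$. If the two models were equal, both would be unsound, and their cores and core embeddings would coincide. The first extenders used after the last drops would then be compatible, which is impossible in a coiteration.

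(3) If $\cT^Y\res\gamma$ is eventually padded, it has just one cofinal branch. Otherwise its common part model is $C(\gamma)$, and uniqueness follows from Theorem \ref{thm:zipper}. Now let $c$ be wellfounded. Both models at stage $\gamma$ extend $C(\gamma)$. Neither is active at $\delta(\gamma)$, since $C(\gamma)$ has no largest cardinal. By (2), $\nu_\gamma$ exists and exceeds $\delta(\gamma)$. If $C_\gamma$ contains a counterexample over $C(\gamma)$, then it contains $a(M^X_\gamma,\delta(\gamma))$, and so $c$ matches.
\end{proof}

\subsection{The game}

Player I owns $Q^\I$ and Player II owns $Q^\II$. A \emph{position} is a countable coiteration of successor length whose models are all wellfounded and small.

\begin{definition}
Let $p$ be a position of length $\zeta_0+1$. A \emph{challenge} by $X$ from $p$ extends $p$, for some countable $\zeta>\zeta_0$, to a coiteration with $\cT^X$ of length $\zeta+1$ and $\cT^Y$ of length $\zeta$, subject to these conditions:
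\begin{enumerate}
\item all models of both trees are wellfounded, and those of $\cT^X$ are small;
\item at each limit stage in $(\zeta_0,\zeta)$, the branch of $\cT^Y$ matches;
\item $Y$ is \emph{stuck} at $\zeta$. For successor $\zeta$, this means that the next model on side $Y$ is illfounded. For limit $\zeta$, it means that $\cT^Y$ has no wellfounded matching branch.
\end{enumerate}
An \emph{answer} by $Y$ consists of a limit $\gamma\in(\zeta_0,\zeta]$ and a wellfounded cofinal branch $c$ of $\cT^Y\res\gamma$ that does not match. We require that $\cT^X\res(\gamma+1)$ and $(\cT^Y\res\gamma)^\frown c$ form a position.
\end{definition}

The \emph{dispute} between $Q^\I$ and $Q^\II$ has moves indexed by ordinals $i<\theta+\omega$. Player I makes the even moves and Player II the odd ones. Each move $i$ ends with a challenge from a position $p_i$, which is obtained as follows.

The position $p_0$ is the trivial coiteration. Move $j+1$ begins with an answer $(\gamma_j,c_j)$ to the challenge of move $j$, and $p_{j+1}$ is the resulting position. Put $\delta_j=\delta(\gamma_j)$. By Lemma \ref{lem:coit}, $\delta_j$ is Woodin in $C_\xi$ for all $\xi\geq\gamma_j$, and all extenders used from stage $\gamma_j$ on have critical point above $\delta_j$. So in both trees, every later stage lies above $\gamma_j$ in the tree order.

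It follows that, for limit $i$, each of the two trees in $\bigcup_{j<i}p_j$ has exactly one cofinal branch. A player \emph{forfeits} if the branch on his side does not yield a wellfounded small model; Player I is checked first. If neither forfeits, adding the two branches gives $p_i$.

Finally, there is a \emph{clock}, which is set to $\alpha+1$ at move $\theta$. For $k<\omega$, put
\[
K_k=C(\gamma_{\theta+k}),\qquad \eta_0=\sup\{\delta_j+1:j<\theta\},\qquad \eta_{k+1}=\delta_{\theta+k}.
\]
Move $\theta+k+1$ resets the clock to the least $\beta$ such that $K_k$ does not reach $\beta$ above $\eta_k$. The move is legal only if this lowers the clock. Since $o(K_k)$ is Woodin in $C_{\gamma_{\theta+k}}$, Lemma \ref{lem:reach}(1) applies to $K_k$. So all clock values are successor ordinals.

The first player who forfeits or fails to make a legal move loses. Because of the clock, this happens in every run.

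\begin{lemma}\label{lem:truth}
Suppose that no large premouse is $\omega_1$-iterable. If $Q^X$ is certified, then $X$ has a winning strategy in the dispute.
\end{lemma}

\begin{proof}
Let $\Sigma\in L(B,\R)$ certify $Q^X$. Player $X$ keeps his tree according to $\Sigma$ in every position. All models on his side are then wellfounded and certified, hence small. At a limit move, the unique cofinal branch on his side is the one chosen by $\Sigma$, so he does not forfeit. It suffices to show that he always has a legal move that maintains this.

\emph{Challenges.} Player $X$ continues the coiteration, using $\Sigma$ on his own side and the wellfounded matching branch on the other, until $Y$ is stuck. By Lemma \ref{lem:coit}(2), the process cannot stop for any other reason. By Lemma \ref{lem:coit}(3) it involves no choices, so it can be carried out in $L(B,\R)$. If it lasted $\omega_1$ steps, both trees would have cofinal branches. The termination argument of the comparison lemma \cite[Theorem 3.11]{St10} would then give a contradiction. So the process produces a challenge.

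\emph{Answers.} Suppose that $Y$ issues a challenge ending at $\zeta$. Go through the new limit stages $\gamma\leq\zeta$ in order. As long as the branch chosen by $\Sigma$ matches and $\gamma<\zeta$, it is the branch used in the challenge, by Lemma \ref{lem:coit}(3). If it matched at all new limit stages $\gamma\leq\zeta$, then $\cT^X$ would be according to $\Sigma$, and $X$ would not be stuck at $\zeta$. So there is a first $\gamma$ where the branch chosen by $\Sigma$ does not match. Player $X$ answers with $\gamma$ and this branch.

\emph{The clock.} The ordinals $\delta_j$, $j<\theta$, are Woodin in $K_0$ and lie below $\eta_0$. Since $K_0$ is small, it does not reach $\alpha$ above $\eta_0$. So move $\theta+1$ lowers the clock.

Now suppose that move $\theta+k+1$ has set the clock to $\beta+1$, and that $X$ gives the next answer as above. Then $K_{k+1}$ is certified, $\eta_{k+1}$ is Woodin in it, and $K_{k+1}|\eta_{k+1}=K_k$. If $K_{k+1}$ reached $\beta$ above $\eta_{k+1}$, it would reach $\beta+1$ above $\eta_k$. By Lemma \ref{lem:reach}(3), so would $K_k$, contrary to the definition of the clock. Hence the new value is at most $\beta$.
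\end{proof}

\begin{lemma}\label{lem:complexity}
Let $\Gamma=\DELTA^1_{1+\alpha+2}$. The set of codes of triples $(P,Q^\I,Q^\II)$ as above for which Player I wins the dispute belongs to $\Game^\theta\Gamma$.
\end{lemma}

\begin{proof}
Code each move by a real. Wellfoundedness is $\PI^1_1$. Smallness and the clock are computed by recursion on countable wellfounded structures, so they are $\DELTA^1_2$. The existence of a matching branch is $\SIGMA^1_1$. By uniqueness, there is no wellfounded matching branch exactly if either no branch matches or some illfounded branch matches. Thus legality, forfeits, and clock values are $\DELTA^1_2$ in the codes.

Call a legal run \emph{late} if it includes move $\theta$. The rest of the game after a late run is wellfounded, hence determined. For successor $\beta\leq\alpha+1$, let $W_\beta$ be the set of late runs with clock value $\beta$ from which the player about to move has a winning strategy. We show by induction that $W_\beta$ is $\DELTA^1_{1+\beta}$.

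A late run with clock value $\beta$ is in $W_\beta$ exactly if, for some successor $\beta'<\beta$, some legal move leads to a run with clock value $\beta'$ that is not in $W_{\beta'}$. For fixed $\beta'$ this condition is $\SIGMA^1_{1+\beta'}$. The $\sigma$-algebra $\DELTA^1_{1+\beta}$ contains all these sets as well as the $\DELTA^1_2$ sets, so it contains $W_\beta$.

Consider now the legal runs of length $\theta$ in which nobody forfeits, even at stage $\theta$. Those from which the player about to move wins form a $\SIGMA^1_{1+\alpha+1}$ set. We may therefore stop the dispute after $\theta$ moves. Player I wins the shortened game if the first violation of the rules is by Player II, or if there is no violation and he has a winning strategy in the remainder. This payoff is in $\Gamma$, and each move takes one round.
\end{proof}

\section{Large cardinals from determinacy}\label{sec:mice}

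We need two more results from the literature. For the first, see \cite[Section 10]{St08} or \cite{St22}.

\begin{theorem}[Woodin]\label{thm:capture}
Assume $\AD^+$ and let $B\subset\R$ be Suslin and co-Suslin. Then there are a countable transitive model $N$ of $\ZFC$, a Woodin cardinal $\delta$ of $N$, a term $\tau\in N$, and a strategy $\Sigma$ such that:
\begin{enumerate}
\item $\Sigma$ is an iteration strategy for countable stacks of countable trees on $N$ based on $V_\delta^N$;
\item $\tau^g=B\cap N[g]$ for every $N$-generic $g\subset\Col(\omega,\delta)$.
\end{enumerate}
\end{theorem}

The second collects the basic properties of the fully backgrounded $L[E]$-construction; see \cite[Sections 11 and 12]{MS94} and \cite{St93}. Its last assertion is what the proof of \cite[Theorem 11.3]{MS94} establishes.

\begin{theorem}[Mitchell, Steel]\label{thm:construction}
Let $N$, $\delta$, and $\Sigma$ be as in Theorem \ref{thm:capture}, in a model $L(B',\R)$ of $\AD$, and let $x\in N$. Every level of the fully backgrounded construction of $V_\delta^N$ over $x$ has an $\omega_1$-iteration strategy in $L(B',\R)$, induced by $\Sigma$. If all levels are tame, the construction converges to a premouse $K\in N$ of height $\delta$ that satisfies $\ZFC$, and the proper initial segments of $K$ have such strategies as well. In that case, no set $A\subset\delta$ in $N$ whose bounded initial segments all lie in $K$ is a counterexample over $K$.
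\end{theorem}

We can now turn the definability of disputes into Woodin cardinals.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Suppose toward a contradiction that no large premouse is $\omega_1$-iterable. We apply Section \ref{sec:quant} with $\Gamma=\DELTA^1_{1+\alpha+2}$ and $\Lambda=\Game^\theta\Gamma$.

Let $P$ be a small passive premouse. Call a $Q$-structure $Q$ over $P$ a \emph{winner} if, for every other $Q$-structure $R$ over $P$, Player I wins the dispute with $Q^\I=Q$ and $Q^\II=R$. By Lemma \ref{lem:truth}, applied to each of the two players, a certified $Q$-structure over $P$ is the unique winner over $P$.

Code premice as structures on $\omega$. Let $A$ be the set of pairs $(z,n)$ such that $z$ codes a small passive premouse $P$, and $n$ denotes in $z$ an element of $a(Q)$ for some winner $Q$ over $P$. By Lemmas \ref{lem:closure} and \ref{lem:complexity}, $A\in\Lambda$. Regard $A$ as a set of reals, and write $A_1=A$ and $A_0=\R\setminus A$.

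By Proposition \ref{prop:semiscale}, there is $B\in\Lambda$ that codes $x$, the sets $A_0$ and $A_1$, and the norm relations of semiscales on both. By Proposition \ref{prop:adplus}, $B$ is Suslin and co-Suslin in a model $L(B',\R)$ of $\AD^+$. Take $N,\delta,\tau,\Sigma$ from Theorem \ref{thm:capture}, applied in that model. Since $x\in N[g]$ for all generic $g$, we have $x\in N$.

\begin{claim*}
There are trees $T_0,T_1\in N$ such that $p[T_j]\subset A_j$ holds in $V$ for $j=0,1$, and in $N$ it is forced by $\Col(\omega,\delta)$ that $p[T_0]\cup p[T_1]$ contains every real.
\end{claim*}

Indeed, let $g$ be generic over $N$. The restrictions of the norm relations to $N[g]$ belong to $N[g]$. Let $T_j$ be the tree built from their rank functions and the points of $A_j\cap N[g]$. Then $A_j\cap N[g]\subset p[T_j]$. A branch through $T_j$ in $V$ gives a convergent sequence in $A_j$ along which all norms are eventually constant, so $p[T_j]\subset A_j$. Finite changes to $g$ affect neither $N[g]$ nor $B\cap N[g]$. Hence $T_j$ is independent of $g$ and belongs to $N$. This proves the claim.

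Run the construction of Theorem \ref{thm:construction}. Its levels are certified, hence small, and hence tame by Lemma \ref{lem:reach}(4). Let $K$ be the resulting premouse. Its proper initial segments are certified and small.

In $N$, fix $\xi>\delta$ such that $V_\xi$ contains $T_0$ and $T_1$ and satisfies a sufficient fragment of $\ZFC$. Since $\delta$ is inaccessible in $N$, there are unboundedly many $\eta<\delta$ for which some elementary submodel of $V^N_\xi$ contains $\delta,K,T_0,T_1$ and meets $V^N_\delta$ in $V^N_\eta$.

\begin{claim*}
Every such $\eta$ is Woodin in $K$.
\end{claim*}

Let $\pi\colon\bar N\to V_\xi^N$ invert the transitive collapse of the submodel. Then $\pi(\eta)=\delta$, and $\eta$ is a cardinal of $N$, hence of $K$. Put $P=K|\eta$, so that $\pi(P)=K$. Let $\bar T_j=\pi^{-1}(T_j)$. We have $p[\bar T_j]\subset p[T_j]\subset A_j$. By elementarity, these two projections cover the reals of $\bar N[h]$ for every $\bar N$-generic $h\subset\Col(\omega,\eta)$. Therefore
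\[
A\cap\bar N[h]=p[\bar T_1]\cap\bar N[h]\in\bar N[h].
\]

Suppose $\eta$ is not Woodin in $K$. Let $Q$ be the shortest initial segment of $K$ extending $P$ over which a counterexample over $P$ is definable. Then $Q$ is a certified $Q$-structure over $P$, so it is the unique winner. Each extension $\bar N[h]$ contains a code $z$ for $P$, and it recovers $a(Q)$ from $z$ and $\{n:(z,n)\in A\}$. Taking two mutually generic filters, we get $a(Q)\in\bar N$.

Since $a(Q)\in K$ and $\eta$ is a cardinal of $K$, all bounded initial segments of $a(Q)$ lie in $P$. The last assertion of Theorem \ref{thm:construction}, pulled back by $\pi$, says that no such set in $\bar N$ is a counterexample over $P$. This contradiction proves the claim.

So $K$ has unboundedly many Woodin cardinals. By Lemma \ref{lem:reach}(2), it has a large initial segment. This segment is active, hence proper, so it is $\omega_1$-iterable. That contradicts our assumption.
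\end{proof}

This also completes the proof of Theorem \ref{thm:main}, since $1+\alpha+2<\lambda$ whenever $\alpha<\lambda$ and $\lambda$ is a limit.

\section{Further applications}\label{sec:further}

At $\lambda=\omega_1$ we obtain the optimality of \cite[Theorems 5.1 and 5.3]{AMS}. We include arbitrary clopen games in the statement. The reduction of such games to shorter ones is due to Aguilera \cite{Ag21}.

\begin{corollary}\label{cor:sigma}
For $\omega\leq\theta<\omega_1$, the following are equivalent:
\begin{enumerate}
\item The $\sigma$-projective games of length $\omega\cdot\theta$ are determined.
\item The simple $\sigma$-projective games of length $\omega\cdot(\theta+\omega)$ are determined.
\item The clopen games of length $\omega\cdot(\theta+\omega)$ are determined.
\item $\Hyp(\theta,\alpha)$ holds for all $\alpha<\omega_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} gives $(1)\Rightarrow(4)$, \cite[Theorem 5.3]{AMS} gives $(4)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is trivial. The games of Proposition \ref{prop:decode} have clopen payoff, so $(3)\Rightarrow(1)$.

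Assume (1). Every clopen payoff set is built from the empty set and the whole space by a wellfounded iteration of the operation
\[
A=\bigcup_{k<\omega}\{y: y(\xi)=k\text{ and }y\in A_k\},
\]
where $\xi$ is a coordinate. We show by induction along this construction that, for each $n$, the game is determined from every $p\in\R^{\theta+n}$, and the set of $p$ from which Player I wins is $\sigma$-projective. If $\xi<\omega\cdot(\theta+n)$, this follows from the induction hypothesis for the sets $A_k$. The finitely many smaller $n$ are handled downward, each by one $\sigma$-projective game of length $\omega$. Finally, apply (1) to the set obtained for $n=0$.
\end{proof}

For finite $\theta$, the equivalence of (1) and (4) reduces to the case of length $\omega$, which is treated in \cite{Ag,AMS}. So the hypothesis of \cite[Theorem 5.1]{AMS} is optimal at every countable length.

Our equivalences are exact below each limit level. We do not obtain an exact equivalent of $\Hyp(\theta,\alpha)$ for a single infinite $\alpha$: there, Theorem \ref{thm:local} gives only a sufficient condition. For finite $\alpha$, the result of Aguilera and Gappo \cite{AG} supplies an exact one, and is sharper than Theorem \ref{thm:local}.

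\begin{question}
Let $\theta$ and $\alpha$ be infinite countable ordinals. For which pointclass is determinacy at length $\omega\cdot\theta$ equivalent to $\Hyp(\theta,\alpha)$?
\end{question}

\begin{thebibliography}{MaSt94}

\bibitem[Ag]{Ag} J.~P. Aguilera, \emph{$\sigma$-projective determinacy}, preprint, 2018.

\bibitem[Ag21]{Ag21} J.~P. Aguilera, \emph{Shortening clopen games}, J. Symb. Log. 86 (2021).

\bibitem[AG]{AG} J.~P. Aguilera and T.~Gappo, \emph{Determinacy of games of fixed countable length}, announced in a talk by T.~Gappo at the Berkeley Inner Model Theory Conference, June 2025.

\bibitem[AM20]{AM20} J.~P. Aguilera and S.~M\"uller, \emph{The consistency strength of long projective determinacy}, J. Symb. Log. 85 (2020), 338--366.

\bibitem[AMS]{AMS} J.~P. Aguilera, S.~M\"uller, and P.~Schlicht, \emph{Long games and $\sigma$-projective sets}, Ann. Pure Appl. Logic 172 (2021), 102939.

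\bibitem[GM]{GM} T.~Gappo and S.~M\"uller, \emph{Long games just beyond fixed countable length}, arXiv:2601.03749, 2026.

\bibitem[Ma83]{Ma83} D.~A. Martin, \emph{The real game quantifier propagates scales}, in: Cabal Seminar 79--81, Lecture Notes in Math. 1019, Springer, 1983.

\bibitem[MaSt83]{MaSt83} D.~A. Martin and J.~R. Steel, \emph{The extent of scales in $L(\R)$}, in: Cabal Seminar 79--81, Lecture Notes in Math. 1019, Springer, 1983.

\bibitem[MaSt94]{MaSt94} D.~A. Martin and J.~R. Steel, \emph{Iteration trees}, J. Amer. Math. Soc. 7 (1994), 1--73.

\bibitem[MS94]{MS94} W.~J. Mitchell and J.~R. Steel, \emph{Fine Structure and Iteration Trees}, Lecture Notes in Logic 3, Springer, 1994.

\bibitem[Mo09]{Mo09} Y.~N. Moschovakis, \emph{Descriptive Set Theory}, second edition, Amer. Math. Soc., 2009.

\bibitem[Ne04]{Ne04} I.~Neeman, \emph{The Determinacy of Long Games}, de Gruyter, 2004.

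\bibitem[St93]{St93} J.~R. Steel, \emph{Inner models with many Woodin cardinals}, Ann. Pure Appl. Logic 65 (1993), 185--209.

\bibitem[St95]{St95} J.~R. Steel, \emph{Projectively well-ordered inner models}, Ann. Pure Appl. Logic 74 (1995), 77--104.

\bibitem[St08]{St08} J.~R. Steel, \emph{Derived models associated to mice}, in: Computational Prospects of Infinity, Part I, World Scientific, 2008, 105--193.

\bibitem[St09]{St09} J.~R. Steel, \emph{The derived model theorem}, in: Logic Colloquium 2006, Cambridge Univ. Press, 2009, 280--327.

\bibitem[St10]{St10} J.~R. Steel, \emph{An outline of inner model theory}, in: Handbook of Set Theory, Springer, 2010, 1595--1684.

\bibitem[St16]{St16} J.~R. Steel, \emph{A theorem of Woodin on mouse sets}, in: Ordinal Definability and Recursion Theory, The Cabal Seminar, Vol.~III, Cambridge Univ. Press, 2016.

\bibitem[St22]{St22} J.~R. Steel, \emph{A Comparison Process for Mouse Pairs}, Lecture Notes in Logic 51, Cambridge Univ. Press, 2022.

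\bibitem[Tr13]{Tr13} N.~D. Trang, \emph{Generalized Solovay Measures, the HOD Analysis, and the Core Model Induction}, Ph.D. thesis, University of California, Berkeley, 2013.

\end{thebibliography}

\end{document}
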